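\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\fg{{\mathfrak{g}}}
\def\fc{{\mathfrak{c}}}
\def\ff{{\mathfrak{f}}}
\def\fn{{\mathfrak{n}}}
\def\fp{{\mathfrak{p}}}
\def\BC{{\mathbb{C}}}
\def\BK{{\mathbb{K}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\nn{{\mathbb{N}^I}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bs{{\boldsymbol{\varsigma}}}
\def\bzero{{\boldsymbol{0}}}
\def\tQ{\tilde{Q}}
\def\tW{\tilde{W}}
\def\sw{\mathrm{sw}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
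\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{BPS Lie algebras, Casimir operators and Borcherds algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the localized BPS Lie algebras of a large class of symmetric quivers with potential. They are positive halves of Borcherds superalgebras, up to brackets in null degrees, and the Cartan matrix is read off from the equivariant parameters. For zero potential the generators are explicit polynomials. As a consequence, the intersection cohomology of the moduli spaces of any symmetric quiver is a free partially commutative Lie superalgebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{BPS Lie algebras}

Harvey and Moore \cite{HM} proposed that BPS states form an algebra of generalized Kac--Moody type. The cohomological Hall algebra (CoHA) $\CA^T_{Q,W}$ of \cite{KS} gives a mathematical meaning to the algebra of BPS states. Here $Q$ is a quiver with vertex set $I$, $W$ is a potential, and $T$ is a torus which preserves $W$ and scales each arrow $\alpha$ with a weight
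$$
u_\alpha \in R = \BQ[\mathrm{Lie}\ T].
$$
We always take $Q$ to be symmetric, so that the number $A_{ij}$ of arrows $i \to j$ equals $A_{ji}$. As in \cite{JN1}, we also assume throughout that $\CA^T_{Q,W}$ is a free $R$-module, which is automatic if $W=0$. By \cite{DM}, the first step of the perverse filtration
$$
\fg^T_{Q,W} \subset \CA^T_{Q,W}
$$
is a Lie superalgebra, called the BPS Lie algebra. Its graded dimensions are the refined Donaldson--Thomas invariants.

Much less is known about its bracket. For tripled quivers with the canonical cubic potential, Davison, Hennecart and Schlegel Mejia \cite{DHS} proved that it is the positive half of a generalized Kac--Moody (or Borcherds) algebra. Their proof rests on the geometry of 2-Calabi--Yau categories, which is not available for other potentials. For $W=0$, Jindal and Negu\c{t} \cite{JN1} described $\fg^T_Q = \fg^T_{Q,0}$ as a set of polynomials, and noted that its structure as a Lie algebra remains open.

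In this paper we show that the Borcherds property does not depend on 2-Calabi--Yau geometry. It follows from an identity that holds for every potential, together with conditions on signs and on finiteness of root strings.

\subsection{Borcherds algebras}
\label{sub:borcherds intro}

Let $\BK = \mathrm{Frac}(R)$ and $\fg = \fg^T_{Q,W} \otimes_R \BK$. This Lie superalgebra is graded by $\nn \backslash \bzero$, and we call $\bn$ a \emph{root} if $\fg_\bn \neq 0$. Write $\bs^i$ for the standard basis of $\BZ^I$. Besides the Euler form $(\bs^i,\bs^j) = \delta_{ij} - A_{ij}$, we will use the symmetric bilinear form $\kappa$ given by
\begin{equation}
\label{eqn:kappa}
\kappa_{ij} = \kappa(\bs^i,\bs^j) = \sum_{\alpha : i \to j} u_\alpha + \sum_{\alpha : j \to i} u_\alpha .
\end{equation}
It is $-\kappa$, rather than the Euler form, that will serve as the Cartan matrix.

\begin{theorem}
\label{thm:bialgebra}
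For any $(Q,W,T)$, there is a canonical Lie cobracket $\delta : \fg \to \fg \otimes \fg$ such that, for all $x \in \fg_\bm$ and $x' \in \fg_\bn$,
\begin{equation}
\label{eqn:cocycle}
\delta[x,x'] = x \cdot \delta x' - \varepsilon\, x' \cdot \delta x + \kappa(\bm,\bn) \left(x \otimes x' - \varepsilon\, x' \otimes x\right).
\end{equation}
Here $\varepsilon = (-1)^{|x||x'|}$, and the dot denotes the adjoint action.
\end{theorem}

We define the \emph{Casimir operator} and the \emph{cuspidal subspace} by
\begin{equation}
\label{eqn:casimir}
L = \frac 12 [\cdot,\cdot] \circ \delta : \fg \to \fg, \qquad \fc = \bigcup_{k \geq 1} \Ker L^k .
\end{equation}
To speak of signs, choose a real cocharacter of $T$ on which no non-zero character vanishes. A rational character is called positive if its value there is positive.

\begin{definition}
\label{def:type}
Call a vertex $i$ \emph{real} if $\kappa_{ii}<0$. We say that $(Q,W,T)$ is of \emph{Borcherds type} if, for some choice of cocharacter:
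\begin{itemize}[leftmargin=*]
\item $\kappa_{ij} > 0$ whenever $i \neq j$ are joined by an arrow;
\item every real vertex $i$ carries exactly one loop $\omega$, and there exists $\ell$ such that, in any finite-dimensional module over the Jacobi algebra, $\omega$ preserves the subspace
\begin{equation}
\label{eqn:integrable}
\sum_{k=0}^{\ell-1} \ \sum_{\alpha : j \to i, \ j \neq i} \Img (\omega^k \alpha).
\end{equation}
\end{itemize}
A root $\bn \notin \{\bs^i\}_{i \in I}$ is called \emph{null} if $\kappa(\bn,\bs^j) = 0$ for all $j \in \supp \bn$.
\end{definition}

For a real vertex, $\fg_{\bs^i}$ is spanned by a single element $e_i$. Our main result is the following.

\begin{theorem}
\label{thm:main}
If $(Q,W,T)$ is of Borcherds type, then $\fg$ is the Lie superalgebra generated by the vector space $\fc$, modulo the following relations for $x \in \fc_\bm$, $x' \in \fc_\bn$:
\begin{align}
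&(\ad e_i)^{1 - 2\kappa(\bs^i,\bm)/\kappa_{ii}}(x) = 0 && \text{if } i \text{ is real and } \bm \neq \bs^i, \label{eqn:rel 1} \\
&[x,x'] = 0 && \text{if } \kappa(\bm,\bn) = 0 \text{ and } \bm+\bn \text{ is not null}, \label{eqn:rel 2} \\
&[x,x'] = \beta(x,x') && \text{if } \kappa(\bm,\bn) = 0 \text{ and } \bm+\bn \text{ is null}. \label{eqn:rel 3}
\end{align}
In \eqref{eqn:rel 3}, $\beta(x,x')$ denotes the bracket in $\fg$, which again lies in $\fc$. If $\bn$ is not null, then $\fc_\bn = \Ker \delta|_{\fg_\bn}$ and $\fg_\bn = \fc_\bn \oplus [\fg,\fg]_\bn$.
\end{theorem}

Relations \eqref{eqn:rel 1} and \eqref{eqn:rel 2} define the positive half of a Borcherds superalgebra \cite{B}. The support of a null root is either one vertex with $\kappa_{ii}=0$, or an affine Dynkin diagram of real vertices. Thus \eqref{eqn:rel 3} concerns only these subquivers. We do not compute $\beta$, and Example \ref{ex:null} shows that it can be non-zero. It does not occur in the following case.

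\begin{corollary}
\label{cor:free}
Suppose that $\kappa_{ij} > 0$ whenever $A_{ij} > 0$, including for $i=j$. Then $\fg$ is generated by $\Ker \delta$, and the only relations are that two generators commute if no arrow joins their supports. In particular, if $Q$ has one vertex and $\sum_\alpha u_\alpha \neq 0$, then $\fg$ is a free Lie superalgebra.
\end{corollary}

\subsection{Zero potential}

For $W=0$ we can make everything explicit. Let $\fc_{Q,\bn}$ be the space of polynomials $E \in \BQ[z_{i1},\dots,z_{in_i}]_{i \in I}$ which are symmetric in the variables of each color $i$, are invariant under simultaneous translation of all variables, and satisfy
\begin{equation}
\label{eqn:strict}
\deg_y E(z_{i1},\dots,z_{im_i}, y+z_{i,m_i+1},\dots,y+z_{in_i})_{i \in I} \leq -(\bm,\bn-\bm) - 2
\end{equation}
for all $\bzero < \bm < \bn$. We give this space the parity of $(\bn,\bn)$. Let $\fn_Q$ be the Lie superalgebra over $\BQ$ generated by $\fc_Q = \bigoplus_{\bn \neq \bzero} \fc_{Q,\bn}$, subject only to
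$$
[\fc_{Q,\bm},\fc_{Q,\bn}] = 0 \quad \text{if} \quad A(\bm,\bn) := \sum_{i,j \in I} A_{ij}m_in_j = 0 .
$$
Let $\Gamma_\bn$ be the graph with vertices $(i,a)$, for $i \in I$ and $1 \leq a \leq n_i$, and with $A_{ij}$ edges between any two distinct vertices $(i,a)$ and $(j,b)$.

\begin{theorem}
\label{thm:zero}
Let $Q$ be any symmetric quiver.
\begin{enumerate}[leftmargin=*]
\item If $T = \BC^*$ scales every arrow with the weight $\hbar$ of its standard character, then $\fg^T_Q \cong \hbar\, \fn_Q[\hbar]$ as Lie superalgebras over $\BQ[\hbar]$.

\item For any torus $T$, the inclusion of $\fc_Q$ extends to a homomorphism $\fn_Q \otimes R \to \fg_Q^T$. It becomes an isomorphism over any commutative $R$-algebra in which the elements
\begin{equation}
\label{eqn:resonance}
\sum_{1 \leq a < b \leq k} \kappa(\bn^a,\bn^b)
\end{equation}
are invertible, for all $\bn^1,\dots,\bn^k \in \nn$ with $\sum_{a<b} A(\bn^a,\bn^b) \neq 0$.

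\item The dimension of $\fc_{Q,\bn}$ is the number of out-degree sequences $(s_{ia})$ of strongly connected orientations of $\Gamma_\bn$ such that $s_{i1} < \dots < s_{in_i}$ for all $i$.
\end{enumerate}
\end{theorem}

Part (2) applies over $\BK$ to the torus that scales all arrows independently, and to every subtorus on which none of the linear forms \eqref{eqn:resonance} vanishes.

Part (1) has a non-equivariant consequence. For trivial $T$, the space $\fg_{Q,\bn}$ is the intersection cohomology of the coarse moduli space of $\bn$-dimensional representations if a simple one exists, and is zero otherwise (\cite{MR, DM}). Its BPS bracket is zero. We instead endow $\fg_Q$ with the first-order bracket $\{\cdot,\cdot\} = \frac 1{2\hbar}[\cdot,\cdot]\big|_{\hbar = 0}$, and grade it by dimension vector and by cohomological degree minus 2.

\begin{corollary}
\label{cor:ih}
There is a graded isomorphism $(\fg_Q, \{\cdot,\cdot\}) \cong \fn_Q$. Hence the refined Donaldson--Thomas invariants of any symmetric quiver are the graded root multiplicities of a Borcherds superalgebra with simple root spaces $\fc_{Q,\bn}$.
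\end{corollary}

For instance, the intersection cohomology groups of the spaces of pairs of matrices up to conjugation form a free Lie superalgebra. Its generators are counted by the score sequences of strongly connected tournaments.

\subsection{Tripled quivers}

Tripled quivers with the canonical cubic potential are of Borcherds type. For them, Theorem \ref{thm:main} gives a new proof of the presentation of \cite{DHS} over $\BK$, apart from the vanishing of $\beta$ for affine and Jordan quivers. It also singles out the generators as polynomials: in non-isotropic degrees, they are cut out by \eqref{eqn:strict} and the wheel conditions (Corollary \ref{cor:tripled}). By \cite{BD}, these also generate the positive half of the Maulik--Okounkov Lie algebra.

\subsection{Relation to other work}

Our cobracket is the first-order term of the coproduct of \cite{D1, JKL}. It is defined thanks to the degree estimates of \cite{JN1}. Identity \eqref{eqn:cocycle} is an instance of the axiom of a braided-Lie bialgebra \cite{Ma}. Such a structure is suggested by the conjecture of \cite{COZZ}, which relates $\fg$ to critical stable envelopes, but we do not use that conjecture. The use of a Casimir operator to control relations goes back to \cite{Ko, GK}. The model for results like Theorem \ref{thm:main} is the theorem of \cite{SVdB} on Hall algebras over finite fields. Corollary \ref{cor:ih} is the analogue for Donaldson--Thomas invariants of the conjecture of \cite{BS} on Kac polynomials, which was proved in \cite{DHS}.

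For $W=0$, the papers \cite{DFR, DoM} encode Donaldson--Thomas invariants in different Lie superalgebras, whose $\nn$-graded pieces are infinite-dimensional. These invariants were related to zonotopes in \cite{RRT} and \cite{PT}. The generators that we find correspond to the internal zonotopal spaces of \cite{HR}, and we count them using a theorem of Lenz \cite{L}.

\section{Lie bialgebras}
\label{sec:bialgebras}

This Section is purely algebraic. We show that identity \eqref{eqn:cocycle} forces a presentation of Borcherds type.

\subsection{Notations}

Let $\BK$ be any field of characteristic 0. Let $\kappa$ be a symmetric bilinear form on $\BZ^I$ with values in a $\BQ$-subspace $\Lambda \subset \BK$. We order $\Lambda$ by means of a fixed $\BQ$-linear embedding into $\BR$. All vector spaces are super vector spaces, and $\sw$ is the swap with the Koszul sign. On a tensor product of pieces of degrees $\bm$ and $\bn$, we let $\kappa$ also denote multiplication by $\kappa(\bm,\bn)$. We take $0 \in \BN$.

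\begin{definition}
A \emph{$\kappa$-bialgebra} is a Lie superalgebra $\fg = \bigoplus_{\bn \in \nn \backslash \bzero} \fg_\bn$ with finite-dimensional graded pieces, together with an even, degree-preserving map $\delta : \fg \to \fg \otimes \fg$ which satisfies \eqref{eqn:cocycle} and
\begin{equation}
\label{eqn:coalgebra}
\sw \circ \delta = - \delta, \qquad (1 \otimes \delta)\delta = (1 - 1 \otimes \sw)(\delta \otimes 1)\delta .
\end{equation}
\end{definition}

Let $\mu$ denote the bracket. Relations \eqref{eqn:coalgebra} say that the transpose of $\delta$ is a Lie bracket, while \eqref{eqn:cocycle} reads
$$
\delta \mu = (1-\sw)(\mu \otimes 1)(1 \otimes \delta)(1-\sw) + \kappa(1-\sw).
$$
By antisymmetry, conjugating $(\mu \otimes 1)(1 \otimes \delta)$ by $\sw$ gives $(1 \otimes \mu)(\delta \otimes 1)$. The identity is therefore stable under transposition, and the graded dual $\fg^*$ is again a $\kappa$-bialgebra.

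\subsection{The Casimir operator}

Define $L = \frac 12 \mu\delta$. Let $\fg^\lambda$ be its generalized eigenspace with eigenvalue $\lambda$, so that $\fc = \fg^0$.

\begin{proposition}
\label{prop:casimir}
In any $\kappa$-bialgebra we have
\begin{align}
L\mu &= \mu (L \otimes 1 + 1 \otimes L + \kappa), \label{eqn:L mu} \\
\delta L &= (L \otimes 1 + 1 \otimes L + \kappa)\delta . \label{eqn:L delta}
\end{align}
In particular,
\begin{equation}
\label{eqn:eigen}
[\fg_\bm^\lambda,\fg_\bn^{\lambda'}] \subseteq \fg_{\bm+\bn}^{\lambda+\lambda'+\kappa(\bm,\bn)} .
\end{equation}
Moreover, $\fg = \fc + [\fg,\fg]$, so $\fc$ generates $\fg$.
\end{proposition}

\begin{proof}
The Jacobi identity says that $\mu(x \cdot t) = [x,\mu(t)]$ for $t \in \fg \otimes \fg$. Applying $\frac 12 \mu$ to \eqref{eqn:cocycle} therefore gives \eqref{eqn:L mu}, which implies \eqref{eqn:eigen}. Formula \eqref{eqn:L delta} is the transpose of \eqref{eqn:L mu} for $\fg^*$. Finally, $\fg_\bn = \Ker L^k \oplus \Img L^k$ for large $k$, and $\Img L \subseteq [\fg,\fg]$.
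\end{proof}

\subsection{Real vertices}

Call $i$ real if $\kappa_{ii}<0$. In the rest of this Section we assume:
\begin{enumerate}[leftmargin=*, label=(B\arabic*)]
\item $\kappa_{ij} \geq 0$ for all $i \neq j$.
\item If $i$ is real, then $\bigoplus_{k \geq 1} \fg_{k\bs^i}$ is spanned by a non-zero even element $e_i \in \fg_{\bs^i}$, and for every $\bn$ we have $\fg_{\bn+k\bs^i} = 0$ for $k \gg 0$.
\end{enumerate}
These conditions then hold for $\fg^*$ as well. We call $\bn \neq \bzero$ \emph{imaginary} if it is not equal to $\bs^i$ for a real vertex $i$.

Fix a real vertex $i$, and let $M_i = \bigoplus_{\bn \neq \bs^i} \fg_\bn$. Set $E_i = \ad e_i$. Define $F_i$ by letting $e_i \otimes F_i x$ be the component of $\delta x$ in $\fg_{\bs^i} \otimes \fg$. Both operators preserve $M_i$, since $\fg_{2\bs^i} = 0$. We have $\delta e_i = 0$ for degree reasons, so the component of \eqref{eqn:cocycle} in $\fg_{\bs^i} \otimes \fg$ gives
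$$
F_iE_ix - E_iF_ix = \kappa(\bs^i,\bn)x \qquad \text{for } x \in \fg_\bn, \ \bn \neq \bs^i .
$$
Hence $E_i$ and $-2F_i/\kappa_{ii}$ define an action of $\mathfrak{sl}_2$ on $M_i$, in which $\fg_\bn$ has weight $2\kappa(\bs^i,\bn)/\kappa_{ii}$. By (B2), $M_i$ is a sum of finite-dimensional representations. Therefore
\begin{equation}
\label{eqn:sl2}
M_i = \Ker F_i \oplus \Img E_i ,
\end{equation}
and both summands are preserved by $L$, due to \eqref{eqn:L mu} and \eqref{eqn:L delta}. If $x \in \fg_\bm$ is a non-zero element of $\Ker F_i \subset M_i$, then
\begin{equation}
\label{eqn:string}
p = - \frac {2\kappa(\bs^i,\bm)}{\kappa_{ii}} \in \BN \qquad \text{and} \qquad E_i^{p+1}x = 0 .
\end{equation}
The vectors $E_i^rx$, for all such $x$ and $0 \leq r \leq p$, span $M_i$.

\begin{definition}
A \emph{standard bracket} is an expression of one of the following two types. To each we attach a number $\nu$.
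\begin{enumerate}[leftmargin=*, label=(\Roman*)]
\item $[e_i,E_i^{r-1}x]$, where $i$ is real, $\bm \neq \bs^i$, $0 \neq x \in \fg_\bm^\lambda \cap \Ker F_i$ and $1 \leq r \leq p+1$. We set
$$
\nu = \lambda + \sum_{t=0}^{r-1} \kappa(\bs^i,\bm+t\bs^i) = \lambda - \frac {r(p+1-r)}2 \kappa_{ii}.
$$
\item $[x,x']$, where $\bm$ is imaginary, $0 \neq x \in \fc_\bm$ and $0 \neq x' \in \fg_{\bm'}^\lambda$. We set $\nu = \lambda + \kappa(\bm,\bm')$.
\end{enumerate}
By \eqref{eqn:eigen}, a standard bracket lies in $\fg^\nu$.
\end{definition}

\begin{proposition}
\label{prop:positive}
For every $\bn$, the following statements hold.
\begin{enumerate}[leftmargin=*]
\item The standard brackets of degree $\bn$ span $[\fg,\fg]_\bn$, and they have $\nu \geq 0$. Equality holds only for type (I) with $\lambda = 0$ and $r = p+1$, and for type (II) with $\lambda = \kappa(\bm,\bm') = 0$.
\item The eigenvalues of $L$ on $\fg_\bn$ are non-negative elements of $\Lambda$.
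\item If $i$ is real and $\bn \neq \bs^i$, then $F_i\fc_\bn = 0$. If $\bn$ is imaginary and $\fc_\bn \neq 0$, then $\kappa(\bn,\bs^j) \geq 0$ for all $j \in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\bn$. Since $\fc$ generates $\fg$, we have $[\fg,\fg] = [\fc,\fg]$. This is the sum of the spaces $[e_i,M_i]$ for real $i$ and $[\fc_\bm,\fg]$ for imaginary $\bm$. By (2) in lower degrees, each $\fg_\bm$ with $\bm<\bn$ is spanned by generalized eigenvectors with eigenvalues $\lambda \geq 0$, and so is its subspace $\Ker F_i$. Hence standard brackets span $[\fg,\fg]_\bn$. The claims about $\nu$ follow from $\kappa_{ii}<0$ in type (I), and from (3) for $\bm$ in type (II). This proves (1).

Part (2) follows from (1), because $\fg_\bn = \fc_\bn + [\fg,\fg]_\bn$.

The degree $\bn$ part of $\Img E_i$ is spanned by brackets of type (I) with $r \leq p$, and these have $\nu>0$. As \eqref{eqn:sl2} is $L$-stable, we obtain $\fc_\bn \subseteq \Ker F_i$. The inequality $\kappa(\bn,\bs^j) \geq 0$ follows from \eqref{eqn:string} if $j$ is real, and from (B1) and $\kappa_{jj} \geq 0$ otherwise.
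\end{proof}

\subsection{The presentation}

Let $x \in \fc_\bm$ and $x' \in \fc_{\bm'}$ with $\kappa(\bm,\bm') = 0$. By \eqref{eqn:eigen}, their bracket is an element $\beta(x,x') \in \fc$. We call $\bn$ \emph{degenerate} if $\bn = \bm+\bm'$ with $\kappa(\bm,\bm') = 0$ and with $\fc_\bm$, $\fc_{\bm'}$, $\fc_\bn$ all non-zero.

\begin{theorem}
\label{thm:abstract}
A $\kappa$-bialgebra satisfying (B1) and (B2) is generated by the vector space $\fc$, modulo the Serre relations \eqref{eqn:rel 1} and the relations $[x,x'] = \beta(x,x')$ for $x,x'$ as above. If $\bn$ is not degenerate, then
\begin{equation}
\label{eqn:complement}
\fg_\bn = \fc_\bn \oplus [\fg,\fg]_\bn \qquad \text{and} \qquad \fc_\bn = \Ker \delta|_{\fg_\bn}.
\end{equation}
\end{theorem}

\begin{proof}
The Serre relations hold in $\fg$ by Proposition \ref{prop:positive}(3) and \eqref{eqn:string}. Let $\ff$ be the Lie superalgebra with the stated presentation. We have a surjection $\pi : \ff \to \fg$ which is the identity on $\fc$. Suppose that $\pi$ is bijective in all degrees $<\bn$, and use it to identify $\ff$ with $\fg$ in those degrees. Both tensor factors of $\delta(\fg_\bn)$ have degree $<\bn$, so we may define
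$$
\tilde L = \frac 12 \mu_\ff \circ \delta \circ \pi : \ff_\bn \to \ff_\bn ,
$$
where $\mu_\ff$ is the bracket of $\ff$. Then $\pi \tilde L = L \pi$, and $\tilde L$ kills $\Ker \pi$.

Apply $\frac 12 \mu_\ff$ to \eqref{eqn:cocycle}, for two elements whose degrees add up to $\bn$. All brackets on the right-hand side of \eqref{eqn:cocycle} have degree $<\bn$, so they may be computed in $\ff$. The Jacobi identity of $\ff$ then gives
$$
\tilde L \mu_\ff = \mu_\ff (L \otimes 1 + 1 \otimes L + \kappa)
$$
in degree $\bn$. Thus a standard bracket, with its outer bracket taken in $\ff$, lies in the generalized $\nu$-eigenspace of $\tilde L$.

As in the proof of Proposition \ref{prop:positive}, $\ff_\bn$ is spanned by $\fc_\bn$ and these standard brackets. Consider those with $\nu = 0$. In type (I) they vanish by the Serre relations. In type (II) they lie in $\fc_\bn$ by the remaining relations. Therefore
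$$
\ff_\bn = \fc_\bn + \ff_\bn^{>0},
$$
where $\ff_\bn^{>0}$ is the sum of the generalized eigenspaces of $\tilde L$ with positive eigenvalues. Suppose that $x+s \in \Ker \pi$, with $x \in \fc_\bn$ and $s \in \ff_\bn^{>0}$. Then $x = -\pi(s)$ lies in both $\fg^0$ and $\bigoplus_{\nu>0} \fg^\nu$, so $x=0$. It follows that $\tilde Ls = 0$, and hence $s = 0$. By induction, $\pi$ is an isomorphism.

Now let $\bn$ be non-degenerate. Then all standard brackets of degree $\bn$ with $\nu = 0$ vanish, so $[\fg,\fg]_\bn = \bigoplus_{\nu>0} \fg^\nu_\bn$. This is the first formula in \eqref{eqn:complement}. The Casimir operator of $\fg^*$ is the transpose of $L$, so $\bn$ is non-degenerate for $\fg^*$ too. Thus $[\fg^*,\fg^*]_\bn = \bigoplus_{\nu>0} (\fg^*)_\bn^\nu$, and taking annihilators gives the second formula.
\end{proof}

\section{Quivers with potential}
\label{sec:coha}

We now construct the cobracket on the BPS Lie algebra, and prove Theorems \ref{thm:bialgebra} and \ref{thm:main}. From here on, $\BK$ and $\kappa$ are as in Subsection \ref{sub:borcherds intro}.

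\subsection{Cohomological Hall algebras}
\label{sub:facts}

We follow the conventions of \cite[Section 3]{JN1}. The localized CoHA is $\CA = \bigoplus_{\bn \in \nn} \CA_\bn$, where
$$
\CA_\bn = \mathrm{H} \Big( \mathrm{Rep}_\bn(Q)/(\mathrm{GL}_\bn \times T), \ \varphi_{\mathrm{Tr}(W)} \BQ[-(\bn,\bn)] \Big) \otimes_R \BK .
$$
Parity refers to the cohomological degree. Fix a bilinear form $\psi$ such that
$$
\psi(\bm,\bn) + \psi(\bn,\bm) \equiv (\bm,\bm)(\bn,\bn) + (\bm,\bn) \mod 2 .
$$
We write
$$
* : \CA_\bm \otimes \CA_\bn \to \CA_{\bm+\bn}, \qquad \oplus^*_{\bm,\bn} : \CA_{\bm+\bn} \to \CA_\bm \otimes \CA_\bn
$$
for the Hall product and the pullback along the direct sum map, both multiplied by $(-1)^{\psi(\bm,\bn)}$. Pullback along the action of $\mathrm{B}\BC^*$ has the form $e^{y\partial} : \CA \to \CA[y]$, for an even locally nilpotent operator $\partial$. Color-symmetric polynomials in the Chern roots $z_{ia}$ of the tautological bundles act on $\CA_\bn$.

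On $\CA_\bm \otimes \CA_\bn$, write $z'$ and $z''$ for the Chern roots of the two factors, and abbreviate $w = y + z''_{jb} - z'_{ia}$. Consider the following operators, expanded at $y = \infty$:
\begin{align*}
Z(y) &= \prod_{i,j \in I} \ \prod_{a \leq m_i, \, b \leq n_j} \frac {\prod_{\alpha : i \to j} (w+u_\alpha)}{w^{\delta_{ij}}} = y^{-(\bm,\bn)} \left(1 + O(y^{-1})\right), \\
B(y) &= \prod_{i,j \in I} \ \prod_{a \leq m_i, \, b \leq n_j} \frac {\prod_{\alpha : j \to i} (w-u_\alpha)}{\prod_{\alpha : i \to j} (w+u_\alpha)} = 1 - \frac {\kappa(\bm,\bn)}y + O(y^{-2}).
\end{align*}
The vertex coproduct is
$$
\Delta_y = \sum_{\bm,\bn} Z(y)^{-1}(1 \otimes e^{y\partial}) \oplus^*_{\bm,\bn} \ : \ \CA \to (\CA \otimes \CA)((y^{-1})).
$$
Let $P^\bullet$ denote the perverse filtration on $\bigoplus_{\bn \neq \bzero} \CA_\bn$. We will use the following known facts.

\begin{enumerate}[leftmargin=*, label=(C\arabic*)]
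\item (\cite[Theorem A]{JKL}) The maps $\oplus^*$ are even and coassociative, and
$$
\sw \circ \oplus^*_{\bm,\bn} = (-1)^{(\bm,\bn)} \oplus^*_{\bn,\bm}, \qquad \oplus^* \circ \partial = (\partial \otimes 1 + 1 \otimes \partial) \circ \oplus^* .
$$
This expresses the associativity, commutativity and $\mathrm{B}\BC^*$-equivariance of direct sums. The sign is the product of $(-1)^{(\bm,\bm)(\bn,\bn)}$, which comes from the cohomological shift, and the two twists by $\psi$.

\item (\cite{D1}, \cite[Proposition 3.5]{JN1}, \cite[Theorems B and C]{JKL}) We have\footnote{In \cite{JKL} the first tensor factor is translated, rather than the second. We only apply $\Delta_y$ to classes killed by $\partial$, on which the two conventions differ by $y \mapsto -y$.}
$$
\Delta_y(\gamma * \gamma') = (* \otimes *) \big(1 \otimes B(y)\sw \otimes 1\big) \big(\Delta_y\gamma \otimes \Delta_y\gamma'\big).
$$

\item (\cite{D3}, \cite[Propositions 3.11 and 3.15]{JN1}) We have $P^d = 0$ for $d \leq 0$, and $\partial P^d \subseteq P^{d-2}$. For $\bm,\bn \neq \bzero$,
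$$
\oplus^*_{\bm,\bn} (P^d) \subseteq \sum_{d'+d'' \leq d - 2(\bm,\bn)} P^{d'} \otimes P^{d''} .
$$

\item (\cite{DM}, \cite[Proposition 3.9]{JN1}) The space $\fg = P^1$ is closed under supercommutators and has finite-dimensional $\nn$-graded pieces. By the PBW theorem, $P^2 = \fg + \fg * \fg$.
\end{enumerate}

\begin{example}
\label{ex:shuffle}
If $W=0$, then $\CA_\bn$ is the space of color-symmetric polynomials in $z_{i1},\dots,z_{in_i}$, and it has the parity of $(\bn,\bn)$. The operator $e^{y\partial}$ adds $y$ to all variables. Up to the sign $(-1)^\psi$, the map $\oplus^*$ separates the variables into two groups, and $*$ is the shuffle product with kernel $Z(0)$ (\cite{KS}). In this case (C1) and (C2) are identities of rational functions, which follow by sorting the terms of the shuffle product.
\end{example}

\subsection{Degree bounds}

Let $\fp \subset \bigoplus_{\bn \neq \bzero} \CA_\bn$ be the graded subspace of classes $\gamma$ such that $\partial\gamma = 0$ and
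\begin{equation}
\label{eqn:bound}
\deg_y \left( (1 \otimes e^{y\partial}) \oplus^*_{\bm,\bn} \gamma \right) \leq -(\bm,\bn) - 1 \qquad \text{for all } \bm,\bn \neq \bzero .
\end{equation}
A negative bound means that the polynomial vanishes. For $\gamma \in \fp$, we define
\begin{equation}
\label{eqn:delta}
\delta\gamma = \sum_{\bm,\bn \neq \bzero} \left( \text{coefficient of } y^{-(\bm,\bn)-1} \text{ in } (1 \otimes e^{y\partial}) \oplus^*_{\bm,\bn} \gamma \right).
\end{equation}
In terms of the vertex coproduct, this says that
\begin{equation}
\label{eqn:expansion}
\Delta_y\gamma = \gamma \otimes 1 + 1 \otimes \gamma + \frac {\delta\gamma}y + O(y^{-2}).
\end{equation}

\begin{proposition}
\label{prop:p}
We have $\fg = \fp \cap P^2$ and $\delta(\fg) \subseteq P^2 \otimes \CA$.
\end{proposition}

\begin{proof}
Let $\gamma \in \fg$ and $c = -(\bm,\bn)$. By (C3), $\partial\gamma = 0$, and $(1 \otimes \partial^k)\oplus^*_{\bm,\bn}\gamma$ lies in the sum of the spaces $P^{d'} \otimes P^{d''}$ with
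$$
d', d'' \geq 1, \qquad d'+d'' \leq 1+2c-2k .
$$
It therefore vanishes for $k \geq c$, and lies in $P^2 \otimes \CA$ for $k = c-1$. This proves that $\fg \subseteq \fp$ and $\delta(\fg) \subseteq P^2 \otimes \CA$.

Conversely, let $\gamma \in \fp \cap P^2$. By (C4), $\gamma$ is the sum of an element of $\fg$ and the Hall product of a tensor $t \in \fg \otimes \fg$ with $\sw(t) = t$. By (C2) and \eqref{eqn:expansion},
$$
\Delta_y\gamma = \gamma \otimes 1 + 1 \otimes \gamma + 2t + O(y^{-1}).
$$
Since $\gamma \in \fp$, we conclude that $t=0$.
\end{proof}

The bounds \eqref{eqn:bound} involve only two groups of variables. The next lemma shows that they control any number of groups.

\begin{lemma}
\label{lem:fractions}
Let $V$ be a $\BQ$-vector space, and let $f \in V \otimes \BQ[y_1,\dots,y_k][(y_b-y_a)^{-1}]_{a<b}$ be invariant under simultaneous translation. Suppose that adding $s$ to the variables in any non-empty proper subset gives a function of negative degree in $s$. Then $f$ is a linear combination, with coefficients in $V$, of the products
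$$
\prod_{a=1}^{k-1} (y_{j_a}-y_a)^{-r_a}, \qquad \text{where } j_a > a \text{ and } r_a \geq 1 .
$$
In particular, $f$ has total degree at most $1-k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ the function is constant. For $k>1$ it vanishes at $y_1 = \infty$, so its partial fraction expansion in $y_1$ is
$$
f = \sum_{j>1} \sum_{r \geq 1} \frac {f_{j,r}(y_2,\dots,y_k)}{(y_1-y_j)^r}, \qquad f_{j,r} = \underset{t=0}{\mathrm{Res}} \ t^{r-1} f(y_j+t,y_2,\dots,y_k).
$$
It suffices to check that each $f_{j,r}$ satisfies the hypotheses. Translation invariance is clear. Adding $s$ to a non-empty subset $S \subsetneq \{2,\dots,k\}$ of the variables of $f_{j,r}$ corresponds to adding $s$ to a proper subset of the variables of $f$, namely $S \cup \{1\}$ if $j \in S$ and $S$ otherwise. The result has negative degree in $s$. The residue is computed by multiplying by a power of $t$, differentiating in $t$, and setting $t=0$. None of these operations raises the degree in $s$, since the linear factors of the denominator keep their degree in $s$ at $t=0$.
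\end{proof}

For $\gamma \in \fp_\bn$ and $\bn = \bn^1+\dots+\bn^k$ with non-zero parts, consider
\begin{equation}
\label{eqn:f}
f_{\bn^1,\dots,\bn^k}(y_1,\dots,y_k) = \prod_{a<b} (y_b-y_a)^{(\bn^a,\bn^b)} \cdot (e^{y_1\partial} \otimes \dots \otimes e^{y_k\partial}) \oplus^*_{\bn^1,\dots,\bn^k} \gamma .
\end{equation}
By (C1), these functions are translation invariant. They are also symmetric under simultaneous permutations of the parts, the variables and the tensor factors, because the sign in (C1) cancels the sign of the prefactor. If we add $s$ to $y_{a+1},\dots,y_k$, with $1 \leq a<k$, then coassociativity and \eqref{eqn:bound} show that the degree in $s$ is negative. By symmetry the same holds for every non-empty proper subset. Thus Lemma \ref{lem:fractions} applies to \eqref{eqn:f}.

\subsection{The cobracket}

\begin{proof}[Proof of Theorem \ref{thm:bialgebra}]
We show that \eqref{eqn:delta} makes $\fg$ into a $\kappa$-bialgebra. Let $\gamma \in \fg$. By (C1) and $\partial\gamma = 0$, we have
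$$
\sw (1 \otimes e^{y\partial}) \oplus^*_{\bm,\bn}\gamma = (-1)^{(\bm,\bn)} (1 \otimes e^{-y\partial}) \oplus^*_{\bn,\bm}\gamma .
$$
The coefficient of $y^{-(\bm,\bn)-1}$ gives $\sw(\delta\gamma) = -\delta\gamma$. Also, $1 \otimes \partial$ kills $\delta\gamma$ by \eqref{eqn:bound}, and hence so does $\partial \otimes 1$.

Next, take a decomposition of the degree of $\gamma$ into three non-zero parts, and write $y_{ba} = y_b-y_a$. Lemma \ref{lem:fractions} gives
\begin{equation}
\label{eqn:three}
f := f_{\bn^1,\bn^2,\bn^3} = \sum_{r,s \geq 1} \left( \frac {X_{r,s}}{y_{21}^r y_{32}^s} + \frac {Y_{r,s}}{y_{31}^r y_{32}^s} \right)
\end{equation}
for certain $X_{r,s}, Y_{r,s} \in \CA_{\bn^1} \otimes \CA_{\bn^2} \otimes \CA_{\bn^3}$. Computing $\lim_{y_3 \to \infty} y_3f$ from \eqref{eqn:f} and from \eqref{eqn:three}, we find
\begin{equation}
\label{eqn:limit}
y_{21}^{(\bn^1,\bn^2)} \Big( (e^{y_1\partial} \otimes e^{y_2\partial}) \oplus^*_{\bn^1,\bn^2} \otimes \, 1 \Big) \delta\gamma = \sum_{r \geq 1} \frac {X_{r,1}}{y_{21}^r}.
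\end{equation}
The right-hand side has negative degree, so $\delta\gamma \in \fp \otimes \CA$. Proposition \ref{prop:p} gives $\delta\gamma \in \fg \otimes \CA$, and antisymmetry gives $\delta\gamma \in \fg \otimes \fg$.

We now compare components in $\CA_{\bn^1} \otimes \CA_{\bn^2} \otimes \CA_{\bn^3}$. The leading term of \eqref{eqn:limit} shows that
$$
(\delta \otimes 1)\delta\gamma = X_{1,1}.
$$
In the same way, $\lim_{y_1 \to \infty} (-y_1)f$ and $\lim_{y_2 \to \infty} y_2f$ give
$$
(1 \otimes \delta)\delta\gamma = X_{1,1}+Y_{1,1}, \qquad (1 \otimes \sw)(\delta \otimes 1)\delta\gamma = -Y_{1,1}.
$$
For the last formula we used $f = (1 \otimes \sw)f_{\bn^1,\bn^3,\bn^2}(y_1,y_3,y_2)$. This proves \eqref{eqn:coalgebra}.

Finally, let $x \in \fg_\bm$ and $x' \in \fg_\bn$, and write $\square x = x \otimes 1 + 1 \otimes x$. Insert \eqref{eqn:expansion} into (C2). Among the terms of order zero in $\Delta_yx \otimes \Delta_yx'$, the operator $B(y)$ acts non-trivially only on $1 \otimes x \otimes x' \otimes 1$. Hence the coefficient of $y^{-1}$ in $\Delta_y(x*x')$ is
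$$
(\square x)(\delta x') + (\delta x)(\square x') - \varepsilon\,\kappa(\bm,\bn)\, x' \otimes x,
$$
with products taken in the superalgebra $\CA \otimes \CA$. Subtracting $\varepsilon$ times the corresponding expression for $x'*x$ yields \eqref{eqn:cocycle}.
\end{proof}

\subsection{Roots}

To apply Theorem \ref{thm:abstract}, we need some information on the set of roots.

\begin{proposition}
\label{prop:roots}
\begin{enumerate}[leftmargin=*]
\item The support of any root is connected.
\item Suppose that $i$ has no loops, or a single loop of non-zero weight. Then $\fg_{\bs^i}$ is one-dimensional and $\fg_{k\bs^i} = 0$ for $k>1$. In the second case, $\fg_{\bs^i}$ is even.
\item If $(Q,W,T)$ is of Borcherds type, then $\fg$ satisfies (B1) and (B2).
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\bm,\bn \neq \bzero$ have disjoint supports with no arrows between them. Then $\oplus^*_{\bm,\bn}$ is an isomorphism and $(\bm,\bn) = 0$, so \eqref{eqn:bound} forces $\fg_{\bm+\bn} = 0$. This proves (1).

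In (2), the $T$-invariance of $W$ implies that it contains no cycle supported at $i$. In degrees $k\bs^i$ we are therefore in the setting of Example \ref{ex:shuffle}. The space $\fg_{\bs^i}$ consists of the constants, and has the parity of $(\bs^i,\bs^i)$. For $k>1$, the bound \eqref{eqn:bound} is negative and $\oplus^*$ is injective, so $\fg_{k\bs^i} = 0$.

For (3), let $i$ be real and let $\bn$ not be a multiple of $\bs^i$. It remains to show that $\fg_\bn = 0$ as soon as
\begin{equation}
\label{eqn:large}
n_i > \ell \sum_{j \neq i} A_{ji}n_j .
\end{equation}
We use the following result of Toda (\cite[Lemma 4.7]{T}, see also \cite[Proposition 10.1]{DHS}). For a symmetric quiver and any slope stability condition, the BPS sheaf on the affine moduli space is the direct image of the BPS sheaf on the moduli space of semistable representations. Vanishing cycles are supported on modules over the Jacobi algebra. Hence $\fg_\bn = 0$ if no such module of dimension $\bn$ is semistable.

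Take the slope function $\sum_{j \neq i} n_j / \sum_j n_j$, and let $V$ be a module over the Jacobi algebra satisfying \eqref{eqn:large}. The subspace \eqref{eqn:integrable} of $V_i$ is proper. Together with all $V_j$ for $j \neq i$, it forms a submodule whose slope is strictly larger than that of $V$. So $V$ is not semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bialgebra} and Proposition \ref{prop:roots}, we may apply Theorem \ref{thm:abstract}. Since $\beta$ vanishes in non-degenerate degrees, it suffices to show that any degenerate $\bn = \bm+\bm'$ is null.

If $\bm = \bs^i$ with $i$ real, then $\kappa(\bs^i,\bn) = \kappa_{ii} < 0$, which contradicts Proposition \ref{prop:positive}(3). So $\bm$ is imaginary, and likewise $\bm'$. By the same proposition, both pair non-negatively with every $\bs^j$. Since $\kappa(\bm,\bm') = 0$, we obtain
$$
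\kappa(\bm,\bs^j) = 0 \ \text{ for } j \in \supp \bm', \qquad \kappa(\bm',\bs^j) = 0 \ \text{ for } j \in \supp \bm .
$$
By the first condition of Definition \ref{def:type}, no vertex of $\supp \bn \backslash \supp \bm$ is joined to $\supp \bm$. As $\supp \bn$ is connected, it equals $\supp \bm$, and likewise $\supp \bm'$. Adding the two equalities above shows that $\bn$ is null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
There are no real vertices, and $\kappa(\bm,\bn) = 0$ if and only if $A(\bm,\bn) = 0$. The support of a null root would be connected and contain no arrows, so it would be a single vertex without loops. Proposition \ref{prop:roots}(2) excludes this.
\end{proof}

\subsection{Examples}

\begin{example}
Start from any quiver with any potential. Add arrows so that the quiver becomes symmetric and every ordered pair of vertices receives at least one new arrow. Keep the potential, and let $T = \BC^*$ scale only the new arrows. The CoHA is free over $R$ by homotopy invariance, and all $\kappa_{ij}$ are positive. Hence $\fg$ is a free Lie superalgebra.
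\end{example}

\begin{example}
Take two loops $a,b$ of weights $\hbar,-k\hbar$, and let $W = a^kb$ with $k \geq 2$. By dimensional reduction \cite{D1}, the CoHA is the equivariant Borel--Moore homology of the varieties of matrices with $a^k = 0$. These are finite unions of nilpotent orbits, so each graded piece is concentrated in one parity and is free over $R$. By Corollary \ref{cor:free}, $\fg$ is a free Lie superalgebra.
\end{example}

\begin{example}
\label{ex:null}
Take four loops with $W=0$, and impose only $u_1+u_2+u_3+u_4 = 0$. Then $\kappa = 0$. For the odd element $e = 1 \in \fg_1$, the shuffle product gives
$$
[e,e] = \pm 4 \sum_{a<b<c} u_au_bu_c \neq 0 .
$$
So the right-hand side of \eqref{eqn:rel 3} cannot always be replaced by 0.
\end{example}

\section{Zero potential}
\label{sec:zero}

In this Section $W=0$, and we prove Theorem \ref{thm:zero} and Corollary \ref{cor:ih}.

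\subsection{Polynomials}

By \cite[Theorem 1.1]{JN1}, a color-symmetric polynomial over $R$ lies in $\fg^T_{Q,\bn}$ if and only if the following holds. For every decomposition $\bn = \bn^1+\dots+\bn^k$ into $k \geq 1$ non-zero parts, adding $y_a$ to the $a$-th group of variables gives total degree in $y_1,\dots,y_k$ at most
\begin{equation}
\label{eqn:jn}
\frac {1-k}2 - \sum_{a<b} (\bn^a,\bn^b).
\end{equation}
The cases $k=1$ and $k=2$ amount to translation invariance and \eqref{eqn:bound}. They imply all the other cases, by Lemma \ref{lem:fractions} applied to \eqref{eqn:f}.

Neither these conditions nor formula \eqref{eqn:delta} involve the parameters $u_\alpha$. Therefore
\begin{equation}
\label{eqn:constant}
\fg_Q^T = \fg_Q \otimes_\BQ R \quad \text{as Lie coalgebras}, \qquad \text{and} \qquad \Ker \delta|_{\fg_Q} = \fc_Q .
\end{equation}
As $\fg_Q^T$ is free over $R$, identities \eqref{eqn:cocycle}, \eqref{eqn:L mu} and \eqref{eqn:L delta} hold before localization. We also note that, for $\bm,\bn \neq \bzero$,
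\begin{equation}
\label{eqn:vanishing}
A(\bm,\bn) = 0 \quad \Rightarrow \quad \fg_{Q,\bm+\bn} = 0,
\end{equation}
because the bound \eqref{eqn:bound} is then negative.

\subsection{Generators and relations}

\begin{proof}[Proof of Corollary \ref{cor:ih} and Theorem \ref{thm:zero}(1)]
Let $u_\alpha = \hbar$ for all $\alpha$, so that $\kappa = 2\hbar A$. At $\hbar = 0$, exchanging the two groups of variables multiplies the shuffle kernel by $(-1)^{(\bm,\bn)}$. The twisted product is thus supercommutative modulo $\hbar$, and $\frac 1{2\hbar}[\cdot,\cdot]$ is a Lie bracket on $\fg_Q^T = \fg_Q[\hbar]$. It has cohomological degree $-2$.

Divide \eqref{eqn:cocycle} by $2\hbar$ and set $\hbar = 0$. We find that $(\fg_Q,\{\cdot,\cdot\},\delta)$ is an $A$-bialgebra over $\BQ$. All $A_{ij}$ are non-negative, so (B1) holds and there are no real vertices. By \eqref{eqn:vanishing}, there are no degenerate degrees. Theorem \ref{thm:abstract} and \eqref{eqn:constant} now give Corollary \ref{cor:ih}.

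By \eqref{eqn:vanishing}, the inclusion of $\fc_Q$ also extends to a homomorphism
$$
\phi : \fn_Q[\hbar] \to \left(\fg_Q^T, \frac 1{2\hbar}[\cdot,\cdot] \right).
$$
We have just shown that $\phi$ is an isomorphism modulo $\hbar$. Its image is spanned by homogeneous polynomials, so $\phi$ is surjective by the graded Nakayama lemma. In each degree $\bn$ the two sides are free of the same finite rank, so $\phi$ is bijective. The map $2\hbar\phi^{-1}$ is the required isomorphism from $\fg_Q^T$ to $\hbar\,\fn_Q[\hbar]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}(2)]
The homomorphism exists by \eqref{eqn:vanishing}. Let $R'$ be an $R$-algebra as in the statement, and set $\fg' = \fg_Q^T \otimes_R R'$. By Corollary \ref{cor:ih}, the graded pieces of $\fn_Q \otimes R'$ and $\fg'$ are free of the same finite rank. It is therefore enough to show that $\fg'_\bn$ is spanned by Lie words in $\fc_Q$. We use induction on $\bn$, and we may assume that $\fg_{Q,\bn} \neq 0$.

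By \eqref{eqn:L mu}, the operator $L$ multiplies a word with letters of degrees $\bn^1,\dots,\bn^k$ by the scalar \eqref{eqn:resonance}. If $k \geq 2$, then either this scalar is invertible, or all the letters commute and the word vanishes. By induction, such words span $[\fg',\fg']_\bn$. Hence $L$ maps $[\fg',\fg']_\bn$ onto itself. Since $L(\fg') \subseteq [\fg',\fg']$, it follows that
$$
\fg'_\bn = \Ker L|_{\fg'_\bn} + [\fg',\fg']_\bn .
$$
Let $x \in \fg'_\bn$ satisfy $Lx = 0$. By \eqref{eqn:L delta}, $\delta x$ is killed by $L \otimes 1 + 1 \otimes L + \kappa$. By induction, $\fg'_\bm \otimes \fg'_{\bn-\bm}$ is spanned by tensor products of two words. On each of them, this operator acts by the scalar \eqref{eqn:resonance} formed from the letters of both words. That scalar is invertible, because $A(\bm,\bn-\bm) \neq 0$ by \eqref{eqn:vanishing}. The operator is thus a surjective endomorphism of a free module of finite rank, so it is injective. We conclude that $\delta x = 0$, and \eqref{eqn:constant} gives $x \in \fc_Q \otimes R'$.
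\end{proof}

\subsection{Counting the generators}

\begin{proof}[Proof of Theorem \ref{thm:zero}(3)]
Both numbers are 1 if $\Gamma_\bn$ is a single vertex, and both are 0 if $\Gamma_\bn$ is disconnected. Assume that neither is the case.

For a non-empty proper subset $S$ of the vertices, let $c(S)$ be the number of edges between $S$ and its complement. Let $\mathcal{P}_-$ be the space of translation-invariant polynomials in the $z_{ia}$ which, for every $S$, have degree at most $c(S)-2$ in $y$ when $y$ is added to the variables in $S$. If $S$ has $m_i$ vertices of color $i$, then
$$
c(S) = -(\bm,\bn-\bm) + \sum_{i \in I} m_i(n_i-m_i).
$$
The last sum is the degree in $y$ of $\prod_i \prod_{a<b} (z_{ia}-z_{ib})$. Multiplication by this product therefore identifies $\fc_{Q,\bn}$ with the sign-isotypic part of $\mathcal{P}_-$ for the group $\mathfrak{S}_\bn = \prod_i \mathfrak{S}_{n_i}$.

In the definition of $\mathcal{P}_-$ it suffices to consider minimal cuts. Indeed, any cut is a disjoint union of minimal ones, and its indicator vector is a signed sum of theirs, modulo constants. So $\mathcal{P}_-$ is the internal space of \cite{HR} for the totally unimodular list of vectors $z_v-z_{v'}$, one for each edge $vv'$ of $\Gamma_\bn$.

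Let $\mathcal{Z}$ be the Minkowski sum of the segments $[z_v,z_{v'}]$. Let $\mathcal{B}$ be the box spline, that is, the density on $\mathcal{Z}$ of the convolution of the uniform measures on these segments. The main theorem of \cite{L}, conjectured in \cite[Conjecture 1.8]{HR}, states that $p \mapsto p(D)\mathcal{B}$ is a bijection from $\mathcal{P}_- \otimes \BR$ to the real functions on the lattice points in the relative interior of $\mathcal{Z}$. Here $p(D)$ is the differential operator defined by $p$. This bijection is $\mathfrak{S}_\bn$-equivariant, because the group permutes the segments. Stabilizers of points are generated by transpositions, so $\dim \fc_{Q,\bn}$ is the number of free orbits of interior lattice points.

By total unimodularity, the lattice points of $\mathcal{Z}$ are the out-degree sequences $(s_v)$ of orientations of $\Gamma_\bn$. Such a point is interior if and only if, for every $S$, the sum $\sum_{v \in S} s_v$ exceeds the number of edges inside $S$. This says that some edge leaves every $S$, which means that the orientation is strongly connected. Each free orbit contains exactly one point with $s_{i1}<\dots<s_{in_i}$ for all $i$.
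\end{proof}

\begin{example}
For the quiver with two loops, $\Gamma_n$ is the complete graph with doubled edges. Subtracting $(0,1,\dots,n-1)$ from $(s_1,\dots,s_n)$ turns the conditions above into Landau's inequalities for the score sequence of a strongly connected tournament. For $n = 1,\dots,8$ we get
$$
\dim \fc_{Q,n} = 1,\ 0,\ 1,\ 1,\ 3,\ 7,\ 21,\ 61 .
$$
The free Lie superalgebra on these generators, with the parity of $n$, has dimensions
$$
1,\ 1,\ 1,\ 2,\ 5,\ 13,\ 35,\ 100 ,
$$
which are the Donaldson--Thomas invariants of this quiver. On the level of dimensions, this should be compared with the formula for the number of score sequences in \cite{CDFS}.
\end{example}

\section{Tripled quivers}
\label{sec:triple}

We finish by describing the generators in the preprojective case.

\subsection{The Cartan form}

Let $Q$ be any quiver and $\bar Q$ its double. The tripled quiver $\tQ$ has an additional loop $\omega_i$ at each vertex, and carries the potential $\tW = (\sum_i \omega_i)(\sum_\alpha [\alpha,\alpha^*])$. Let $T$ be the torus whose weights are subject only to
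$$
u_{\omega_i} = -\hbar, \qquad u_\alpha + u_{\alpha^*} = \hbar .
$$
The CoHA is free over $R$ by \cite{D2}. Formula \eqref{eqn:kappa} shows that $-\kappa/\hbar$ is the symmetrized Euler form of $Q$. Choose $\hbar>0$. The real vertices are then the vertices of $Q$ without loops. In the Jacobi algebra we have $\omega_i\alpha = \alpha\omega_j$ for every arrow $\alpha : j \to i$ of $\bar Q$, so Definition \ref{def:type} holds with $\ell=1$.

\subsection{Wheel conditions}

A polynomial $E$ satisfies the \emph{wheel conditions} if
\begin{equation}
\label{eqn:wheel}
\prod_{(\alpha : i \to j) \in \bar Q} (z_{jb} - z_{ic} + u_\alpha) \quad \text{divides} \quad E\big|_{z_{ia} = z_{ic} - \hbar}
\end{equation}
for any three distinct variables $z_{ia}, z_{jb}, z_{ic}$. This is \cite[Definition 4.1]{JN1}, with the signs of the parameters reversed to match our shuffle kernel.

\begin{corollary}
\label{cor:tripled}
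Suppose that $\kappa(\bn,\bn) \neq 0$. Then the space of generators $\fc_\bn$ of $\fg^T_{\tQ,\tW} \otimes_R \BK$ is isomorphic to the space of translation-invariant color-symmetric polynomials over $\BK$ which satisfy \eqref{eqn:wheel} and the bounds \eqref{eqn:strict} for $\tQ$.

If the preprojective algebra of $Q$ has a simple module of dimension $\bn$, then this space has the same dimension as the total intersection cohomology of the affine moduli space of its $\bn$-dimensional modules. Otherwise it is zero.
\end{corollary}

\begin{proof}
Consider the homomorphism $\Psi : \CA^T_{\tQ,\tW} \to \CA^T_{\tQ}$ of \cite{BD}. By \cite[Corollary 4.6]{JN1}, it identifies the localized BPS Lie algebra with the subspace of $\fg^T_{\tQ} \otimes_R \BK$ defined by \eqref{eqn:wheel}. The conjecture assumed in that corollary was proved in \cite{JN2}, see also \cite{MW}. The map $\Psi$ commutes with $\oplus^*$ and $\partial$, by the proof of \cite[Proposition 3.17]{JN1}, so it commutes with $\delta$. Since $\bn$ is not null, Theorem \ref{thm:main} gives $\fc_\bn = \Ker \delta|_{\fg_\bn}$. The first claim now follows from \eqref{eqn:constant}.

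Theorem \ref{thm:main} also identifies $\fc_\bn$ with the degree $\bn$ part of $\fg/[\fg,\fg]$. The equivariant BPS Lie algebra is obtained from the non-equivariant one by extension of scalars (\cite{DHS}, see also \cite{HJ}). By the main theorem of \cite{DHS}, the abelianization of the latter in a non-isotropic degree is the stated intersection cohomology if a simple module exists, and is zero otherwise.
\end{proof}

\end{document}
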